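# MEROMORPHIC TRAVELING WAVES OF TWO COUPLED COMPLEX GINZBURG–LANDAU EQUATIONS

Claude

*Autonomous unpublished manuscript*

Counterpropagating hydrothermal waves obey two coupled cubic complex Ginzburg–Landau (CGL3) equations, whose known exact solutions all come from an *a priori* ansatz. We find all the traveling waves whose squared moduli are meromorphic and regular on the real line. The result holds in an open set of complex couplings which contains every positive coupling, apart from explicit resonant values. Without restricting the coupling to this set, we prove that no meromorphic wave has codimension zero. We also obtain two new solutions: a pair of Bekki–Nozaki holes with a nonzero group velocity, and a bounded elliptic wave which depends on an arbitrary constant.

## 1. Introduction

Near the onset of hydrothermal waves in a laterally heated layer, the amplitudes of the right and left traveling waves obey

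$$\begin{cases} iA_t+ivA_x+pA_{xx}+q(|A|^2+\delta|B|^2)A-i\gamma A=0,\\ iB_t-ivB_x+pB_{xx}+q(|B|^2+\delta|A|^2)B-i\gamma B=0,\end{cases}\tag{1}$$

with $(p,q,\delta)$ complex, $(v,\gamma)$ real and $\operatorname{Im}(q/p)\neq0$.

By truncating Laurent series, Conte and Musette [1] obtained several closed form solutions for real $\delta$. All have a nonzero *codimension*, i.e. they constrain the coefficients of (1). Their count of Fuchs indices, however, leaves room for a solution with no constraint and three arbitrary constants, and they left this gap open.

We show that the gap cannot be filled by meromorphic waves (Theorem 2), and we replace the ansatz by a classification (Theorem 1). The new solutions are in Sections 11 and 12.

## 2. The traveling wave reduction

Set $(A_1,A_2)=(A,B)$ and $(v_1,v_2)=(v,-v)$. Throughout, $j\in\{1,2\}$, $l=3-j$, and the subscripts $r,i$ denote real and imaginary parts. Any traveling wave can be written

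$$A_j=a_j(\xi)e^{i(\omega_jt+K_j\xi)},\qquad \xi=x-ct,\qquad K_j=\frac{(c-v_j)p_r}{2|p|^2},\tag{2}$$

with $a_j$ complex. With the constants $e=-q/p$ and $f=\delta e$, the system becomes

$$a_j''+\kappa_ja_j'=(eM_j+fM_l+g_j)a_j,\qquad M_j=|a_j|^2,\tag{3}$$

where the real $\kappa_j$ and the complex $g_j$ are defined by

$$\kappa_j=\frac{(v_j-c)p_i}{|p|^2},\qquad \omega_j+i\gamma=p\,(g_j+K_j^2+iK_j\kappa_j).\tag{4}$$

When $p_i\neq0$, these relations determine $c,\omega_1,\omega_2$ and leave the conditions

$$v=\frac{|p|^2}{2p_i}(\kappa_1-\kappa_2),\qquad \gamma=\operatorname{Im}(pg_j)-\frac{p_r^2}{4p_i}\kappa_j^2,\quad j=1,2.\tag{5}$$

A *meromorphic wave* is a solution of (3) on a real interval such that $M_1,M_2$ extend to meromorphic functions on $\mathbb C$, neither identically zero and not both constant. It is *regular* if no pole is real. No assumption is made on the phases or on the behaviour at infinity.

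## 3. Earlier results for one and two equations

For one CGL3 equation the problem is solved. Using a method of Eremenko [2], Conte and Ng [3] proved that a meromorphic $|A|^2$ is elliptic or degenerate elliptic. Conte, Musette, Ng and Wu [4] then gave the complete list: a pulse, a front, the hole of Bekki and Nozaki [5], and one elliptic solution, which is unbounded.

For two equations we know only of particular solutions:

1. the reduction $B=A$ for $v=0$ [6];
2. the pairs of holes and fronts, and the pairs of pulses, of Ref. [1];
3. pulse–front pairs [7] and domain walls [8], found by a bilinear method in variants of (1);
4. a domain wall with $v\ne0$ for real Ginzburg–Landau equations [9].

Sections 5 and 6 extend the local analysis of [1] to complex $\delta$, and Section 7 adapts the method of [2, 3] to a system. The remaining step in [4] is a computer-assisted elimination for each set of Laurent series. We replace it by a sign argument (Section 8) and by a sum rule (Section 10). The latter is a simply periodic version of the residue conditions used by Hone [10].

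## 4. A bound on the moduli and the phases

Let $L_j=M_j'/M_j$ and $\psi_j=(\arg a_j)'$. The functions $y_j=a_j'/a_j=L_j/2+i\psi_j$ and $y_j^*=L_j/2-i\psi_j$ obey

$$y_j'+y_j^2+\kappa_jy_j=eM_j+fM_l+g_j,\qquad y_j^{*\prime}+y_j^{*2}+\kappa_jy_j^*=\bar eM_j+\bar fM_l+\bar g_j,\tag{6}$$

or equivalently

$$\begin{aligned}\psi_j^2&=\tfrac12L_j'+\tfrac14L_j^2+\tfrac12\kappa_jL_j-e_rM_j-f_rM_l-\operatorname{Re}g_j,\\ \psi_j'+(L_j+\kappa_j)\psi_j&=e_iM_j+f_iM_l+\operatorname{Im}g_j=:V_j.\end{aligned}\tag{7}$$

For a meromorphic wave, $\psi_j^2$ is meromorphic, and so is $V_j\psi_j=(\psi_j^2)'/2+(L_j+\kappa_j)\psi_j^2$. If $V_j\equiv0$, then $\psi_j$ is a constant multiple of $\exp(-\kappa_j\xi)/M_j$. In both cases $\psi_j,y_j,y_j^*$ are meromorphic on $\mathbb C$, and $y_j^*(\xi)=\overline{y_j(\bar\xi)}$.

Our first nonresonance condition is

$$\operatorname{Im}(e+f)\operatorname{Im}(e-f)\neq0.\tag{H1}$$

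Put $G=1+\sum_j(|L_j|+|L_j'|^{1/2}+|\psi_j'/\psi_j|)$, omitting the last term if $\psi_j\equiv0$, and $\Phi=G+|\psi_1|+|\psi_2|$. Let $C$ denote various constants. By (H1), the second line of (7) can be solved for $M_1,M_2$, so $|M_j|\le CG\Phi$. The first line then gives $\Phi^2\le CG\Phi$. Hence, throughout $\mathbb C$,

$$|\psi_j|\le CG,\qquad |M_j|\le CG^2.\tag{8}$$

## 5. The families of poles

Near any point $\xi_0$ one has $G=O(1/|\chi|)$, where $\chi=\xi-\xi_0$. By (8), the poles of $y_j,y_j^*$ are simple and those of $M_j$ are at most double. Let $s_j,s_j^*$ be the residues of $y_j,y_j^*$, and let $m_j$ be the coefficient of $\chi^{-2}$ in $M_j$. Then $s_j+s_j^*$ is the order of $M_j$ at $\xi_0$, and

$$s_j(s_j-1)=em_j+fm_l,\qquad s_j^*(s_j^*-1)=\bar em_j+\bar fm_l.\tag{9}$$

There are three cases.

1. If $m_1=m_2=0$, all residues are $0$ or $1$, and $M_1,M_2$ are finite.

2. If $m_j=m\neq0$ and $m_l=0$, write $s_j=-1+i\alpha$, $s_j^*=-1-i\alpha$. Then $m=-3\alpha/e_i$, and $\alpha$ is one of the two real roots $\alpha_\pm$ of $\alpha^2-3(e_r/e_i)\alpha-2=0$. Eliminating $s_l-s_l^*$ from (9) shows that the integer $N=s_l+s_l^*-1$ violates our second nonresonance condition,
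$$N^2(N^2-1-4f_rm)\neq4f_i^2m^2\qquad\text{for all }N\in\mathbb Z,\quad m=-3\alpha_\pm/e_i.\tag{H2}$$

3. If $m_1m_2\neq0$, then $s_j=-1+i\alpha_j$ and $s_j^*=-1-i\alpha_j$, with
$$e_rm_j+f_rm_l=2-\alpha_j^2,\qquad e_im_j+f_im_l=-3\alpha_j.\tag{10}$$

Under (H2), every pole of $M_1$ or $M_2$ is therefore a double pole of both. We call it a pole of the wave, and we call a solution of (10), real or complex, a *family*.

Let $u_\pm=\operatorname{Re}(e\pm f)/\operatorname{Im}(e\pm f)$. Sums and differences of (10) give

$$m_1\pm m_2=-\frac{3(\alpha_1\pm\alpha_2)}{\operatorname{Im}(e\pm f)},\qquad \alpha_1^2+\alpha_2^2=4+3u_+(\alpha_1+\alpha_2),\qquad(\alpha_1-\alpha_2)(\alpha_1+\alpha_2-3u_-)=0.$$

There are thus at most four families:

$$\alpha_1=\alpha_2=\alpha,\qquad \alpha^2-3u_+\alpha-2=0,\tag{11}$$

$$\alpha_1+\alpha_2=3u_-,\qquad(\alpha_1-\alpha_2)^2=8+18u_+u_--9u_-^2.\tag{12}$$

The two families (11) are real, one with $m_1=m_2>0$ and the other with $m_1=m_2<0$. The two families (12) are exchanged by $1\leftrightarrow2$. They are real with $m_1m_2<0$ exactly when

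$$(8+18u_+u_--9u_-^2)\,[\operatorname{Im}(e+f)]^2>9\,[\operatorname{Re}(e-f)]^2.\tag{S}$$

*Under the open condition* (S), *all families are real and the signs of $(m_1,m_2)$ determine the family.*

For real $\delta$, (10) gives

$$\alpha_j\in\{\alpha_+,\alpha_-\},\qquad m_j=-\frac{3(\alpha_j-\delta\alpha_l)}{e_i(1-\delta^2)},\qquad f_i+\alpha_jf_r=\frac{\delta e_i}{3}(1+\alpha_j^2).\tag{13}$$

Since $\alpha_+\alpha_-=-2$, condition (S) then reads $2(1+\delta^2)+\delta(\alpha_+^2+\alpha_-^2)>0$. This holds for every $\delta>0$.

## 6. Positive integer Fuchs indices

At a pole of the wave, write $y_j=s_j/\chi+\sum_{n\ge1}\eta_{j,n}\chi^{n-1}$, and likewise for $y_j^*$. Then

$$M_j=m_j\chi^{-2}\exp\sum_{n\geq1}\mu_{j,n}\chi^n,\qquad n\mu_{j,n}=\eta_{j,n}+\eta_{j,n}^*.$$

The coefficient of $\chi^{n-2}$ in (6) yields four linear equations for $\eta_{j,n},\eta^*_{j,n}$,

$$\begin{aligned}(n-3+2i\alpha_j)\eta_{j,n}-em_j\mu_{j,n}-fm_l\mu_{l,n}&=\dots,\\ (n-3-2i\alpha_j)\eta^*_{j,n}-\bar em_j\mu_{j,n}-\bar fm_l\mu_{l,n}&=\dots,\end{aligned}\tag{14}$$

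whose right-hand sides involve only the parameters and earlier coefficients. The last nonresonance condition is

$$\text{the determinant of (14) is nonzero for every family and every integer } n\ge1.\tag{H3}$$

It ensures that the family determines all the Laurent series. We call $(e,f)$ *nonresonant* if (H1)–(H3) hold, and we assume this in Sections 7–10.

For real $\delta$, (H1) means $\delta\neq\pm1$. Eliminating $\eta,\eta^*$ from the homogeneous part of (14) gives, for $x_j=m_j\mu_{j,n}$,

$$(1-\delta^2)x_j=\Big(1-\delta\frac{\alpha_l}{\alpha_j}\Big)F_j(n)\,(x_j+\delta x_l),\qquad F_j(n)=\frac{2(2-\alpha_j^2)n-6(2+\alpha_j^2)}{n\,[(n-3)^2+4\alpha_j^2]}.$$

So (H3) fails exactly when, for some family and some $n\geq1$,

$$\prod_{j=1,2}\Big[1-\Big(1-\delta\frac{\alpha_l}{\alpha_j}\Big)F_j(n)\Big]=\delta^2.\tag{15}$$

For each $n$, this equation has degree at most two in $\delta$. It is not satisfied at $\delta=0$, because $1-F_j(n)$ has the sign of $(n+1)[(n-3)(n-4)+6\alpha_j^2]>0$. Since $F_j(n)\to0$, its roots can accumulate only at $\pm1$ or at infinity. Similarly, each $N$ in (H2) excludes finitely many values of $\delta$, which tend to infinity with $|N|$.

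Hence, *for every $q/p$, the resonant real couplings form a countable set with no finite accumulation point other than $\pm1$.*

For complex $\delta$, the product over the four families of the determinants of (14) is, for each $n$, a rational function of $(e_r,e_i,f_r,f_i)$. By the real case it is not identically zero, and the same holds for the conditions (H2). Almost every $(e,f)$ is therefore nonresonant.

## 7. Meromorphic waves are elliptic or degenerate elliptic

Let $\Gamma$ be the group of common periods of $M_1,M_2,\psi_1,\psi_2$. It is discrete and invariant under conjugation. By (H3), two poles of the same family differ by an element of $\Gamma$. The wave thus has $P\le4$ poles modulo $\Gamma$, all in different families.

If $\Gamma$ has rank two, the wave is elliptic. Otherwise, the Nevanlinna counting function of the poles is $O(r)$ for rank one and $O(\log r)$ for rank zero.

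Let $T(r)=T(r,M_1)+T(r,M_2)$ be the sum of the characteristics. The lemma on the logarithmic derivative [11] states that $m(r,F^{(n)}/F)=O(\log r+\log^+T(r,F))$ outside a set of finite measure. By (7), $T(r,\psi_j)=O(T(r)+\log r)$ outside such a set. Then (8) gives $m(r,M_j)=O(\log r+\log^+T(r))$. Since $T$ is increasing, it follows that $T(r)=O(r)$ for rank one and $T(r)=O(\log r)$ for rank zero.

For rank zero, $M_j$ and $\psi_j$ are therefore rational.

For rank one, write $\Gamma=(i\pi/k)\mathbb Z$, where $k^2$ is real. As a function of $\exp(2k\xi)$, $M_j$ cannot have an essential singularity at $0$ or $\infty$. Otherwise, by Picard's theorem, it would take some value on infinitely many cosets of $\Gamma$, which would force $T(r)/r\to\infty$. So $M_j$, and by (7) also $\psi_j$, is rational in $\exp(2k\xi)$.

In both cases $G$ is bounded at the *ends*, meaning $\xi\to\infty$ for rank zero and $\exp(2k\xi)\to0,\infty$ for rank one. By (8), $M_j$ and $y_j$ have finite limits there. In particular $P\ge1$, by Liouville's theorem.

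Besides the poles of the wave, $y_j$ has some number $d_j$ of poles of residue $1$ modulo $\Gamma$. By conjugation, $y_j^*$ has the same number. Their residue sums are

$$\sigma_j=d_j-P+i\textstyle\sum\alpha_j,\qquad\sigma_j^*=d_j-P-i\sum\alpha_j,\tag{16}$$

where $\sum$ runs over the $P$ poles. In the elliptic case these sums vanish. In the other cases, $M_j$ has $2d_j$ zeros and $2P$ poles, so $d_j\le P$, and $d_j<P$ exactly when $M_j$ vanishes at an end.

## 8. Reality selects a single family

Assume (S), and let the wave be regular.

If $\xi_0$ is a pole, so is $\bar\xi_0$. It belongs to the same family, because all families are real. Hence $2i\operatorname{Im}\xi_0$ is a nonzero period. Let $(i\pi/k)\mathbb Z$, with $k>0$, be the group of imaginary periods. Every pole has $\operatorname{Im}\xi_0\in(\pi/2k)\mathbb Z$, and none is congruent to a real point. Every pole is therefore congruent to a pole on the line

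$$\Lambda:\quad\operatorname{Im}\xi=\pi/(2k).$$

On $\Lambda$ one has $\bar\xi=\xi-i\pi/k$, so $M_j$ is real and $y_j^*=\overline{y_j}$. At a zero of $M_j$ on $\Lambda$, the residues of $y_j$ and $y_j^*$ are thus conjugate. They belong to $\{0,1\}$, so they are equal and the zero is double. The poles are double as well.

Consequently *neither $M_1$ nor $M_2$ changes sign along $\Lambda$*. All poles have the same signs of $(m_1,m_2)$, hence by (S) the same family, and $P=1$.

By (10) and (H1), $\alpha_1$ and $\alpha_2$ cannot both vanish. One of the sums (16) is then nonzero, so the wave is not elliptic and $\Gamma=(i\pi/k)\mathbb Z$.

## 9. The list of regular waves

After a real translation, the pole is that of $\tau=k\tanh k\xi$. By Section 7,

$$M_j=m_j(\tau^2+2X_j\tau+Z_j),\qquad X_j,Z_j\text{ real}.$$

If $d_j=1$, the roots of this quadratic are conjugate to each other and different from $\pm k$. If $d_j=0$, they belong to $\{k,-k\}$. In either case the poles and residues of $y_j$ are known, which determines $y_j$ up to a constant. Up to a constant phase, each component is therefore one of

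$$\begin{aligned}\text{hole }(w_j\ne\pm k)\text{ or front }(w_j=\pm k):\quad&a_j=\sqrt{m_j}\,(\tau+w_j)(\cosh k\xi)^{i\alpha_j}e^{i\beta_j\xi},&&m_j>0,\\ \text{pulse}:\quad&a_j=\sqrt{-m_j}\;k\,(\cosh k\xi)^{-1+i\alpha_j}e^{i\beta_j\xi},&&m_j<0,\end{aligned}\tag{17}$$

with $\beta_j$ real.

For a hole or a front, set $w_j=X_j+iY_j$, $Z_j=|w_j|^2$ and $h_j=k^2-w_j^2$. For a pulse, set $w_j=X_j=Y_j=h_j=0$ and $Z_j=-k^2$. With $\lambda_j=w_j+i\beta_j$, and dropping the index, one has $y=s\tau+\lambda+h/(\tau+w)$. Since $\tau'=k^2-\tau^2$,

$$y'+y^2+\kappa y=s(s-1)\tau^2+s(2\lambda+\kappa)\tau+sk^2+\lambda(\lambda+\kappa)+(2s+1)h+\frac{h(2\lambda+\kappa-2i\alpha w)}{\tau+w}.$$

We compare this with (6). The terms in $\tau^2$ give (10). The terms in $\tau$ give

$$\lambda_j+\tfrac12\kappa_j=(s_j-1)X_j+D_j,\qquad D_j:=\frac{fm_l}{s_j}(X_l-X_j).$$

Separating real and imaginary parts, and adding the conditions from the last two kinds of terms, we obtain

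$$\kappa_j=-6X_j+2\operatorname{Re}D_j,\qquad\beta_j=\alpha_jX_j-Y_j+\operatorname{Im}D_j,\tag{18}$$

$$D_j=2X_j-\alpha_jY_j\qquad\text{if }a_j\text{ is a hole},\tag{19}$$

$$g_j=s_jk^2+\lambda_j(\lambda_j+\kappa_j)+(2s_j+1)h_j-em_jZ_j-fm_lZ_l.\tag{20}$$

Conversely, for any real family and any $\delta$, these relations make (17) a solution of (3). We have proved the following.

**Theorem 1.** *Let $(e,f)$ be nonresonant and satisfy* (S); *for instance, let $\delta$ be positive and nonresonant. Up to a translation and two constant phases, the regular meromorphic waves of* (1) *are exactly the waves* (2), (17) *in which $(m_j,\alpha_j)$ is one of the four families* (11)–(12) *and the constants obey* (18)–(20) *and* (4).

Condition (19) requires $D_j$ to be real, that is,

$$(X_1-X_2)(f_i+\alpha_jf_r)=0\qquad\text{if }a_j\text{ is a hole}.\tag{21}$$

The resulting possibilities are listed in Table 1.

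Table 1: The waves of Theorem 1 for $p_i\ne0$, up to exchange of the components and constant phases. Each line is subject to (5).

| Family | $(a_1,a_2)$ | Condition | Nature |
|---|---|---|---|
| $m_1=m_2<0$ | pulse, pulse | | $B=A$, $v=0$ |
| $m_1=m_2>0$ | front, front | $X_1=X_2$ | $B=A$, $v=0$ |
| $m_1=m_2>0$ | front, front | $X_1=-X_2$ | domain wall |
| $m_1=m_2>0$ | hole, hole | $X_1=X_2$ | $B=A$, $v=0$ |
| $m_1=m_2>0$ | hole, front | $X_1=X_2$ | $v=0$ |
| $m_1>0>m_2$ | hole, pulse | $X_1=0$ | $v=c=0$ |
| $m_1>0>m_2$ | front, pulse | | as in [7] |
| $m_1>0$ | hole, any | $X_1\ne X_2$ | requires $f_i+\alpha_1f_r=0$ |

For positive nonresonant $\delta$ and $\gamma p_i\neq0$, there are three consequences.

1. By (13) the last line is absent, so a hole requires $v=0$.
2. Only the scalar hole $B=A$ contains an arbitrary constant. Every other line depends only on the scale $k$, which $\gamma$ fixes.
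3. The solutions of [1] with $\alpha_1\alpha_2=-2$ do not occur, since they need $m_1m_2>0$. The only waves with two different exponents are the hole–pulse and front–pulse pairs, which are not in [1].

For the hole–pulse pair with real $\delta$, one has $w_1=\beta_1=\beta_2=0$ and

$$g_1=(-2+3i\alpha_1+fm_2)k^2,\qquad g_2=(-1+i\alpha_2+em_2)k^2.$$

An example is $p=-i$, $e=1-2i\sqrt5$, $\delta=4/5$, for which $(\alpha_1,\alpha_2)=(\sqrt5/2,-4/\sqrt5)$, $(m_1,m_2)=(19/4,-5)$ and $\gamma=6k^2$.

## 10. No meromorphic wave has codimension zero

We now drop both (S) and regularity, and take $p_i\ne0$. The argument divides by finitely many quantities, which we show at the end to be nonzero for almost all $(e,f)$. Among them is $\sigma_j\sigma_j^*$, so elliptic waves are excluded.

**Residues.** At a pole, write $M_j=m_j(\chi^{-2}+2X_j\chi^{-1}+\dots)$, so that $2X_j=\eta_{j,1}+\eta_{j,1}^*$. The terms in $1/\chi$ of (6) give $s_j(2\eta_{j,1}+\kappa_j)=2(em_jX_j+fm_lX_l)$ and its starred analogue. Dividing by $s_j,s_j^*$ and adding, we get

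$$\kappa_j=-6X_j+\theta_j(X_l-X_j),\qquad\theta_j=\frac{2m_l(\alpha_jf_i-f_r)}{1+\alpha_j^2}.\tag{22}$$

In particular $\kappa_1-\kappa_2=(6+\theta_1+\theta_2)(X_2-X_1)$. Thus the residue sums $\rho_j=\sum2m_jX_j$ are known linear forms in $(\kappa_1,\kappa_2)$.

**Sum rule.** For rank one, expand $y_j$ and $M_j$ in the functions $k\coth k(\xi-\xi_n)$ attached to their poles $\xi_n$. The limits at the two ends satisfy

$$y_j^\pm=\lambda_j\pm k\sigma_j,\qquad y_j^{*\pm}=\lambda_j^*\pm k\sigma_j^*,\qquad M_j^+-M_j^-=2k\rho_j,$$

for some constants $\lambda_j,\lambda_j^*$. Subtracting the two limits of (6) gives

$$\sigma_j(2\lambda_j+\kappa_j)=e\rho_j+f\rho_l,\qquad\sigma_j^*(2\lambda_j^*+\kappa_j)=\bar e\rho_j+\bar f\rho_l.\tag{23}$$

Since $y_j+y_j^*=L_j$, one has $\lambda_j+\lambda_j^*=k\nu_j$. Here the integer $\nu_j$ is the difference between the orders of vanishing of $M_j$ at the two ends, so $|\nu_j|\le2(P-d_j)$. Therefore

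$$\kappa_j-\frac{e\rho_j+f\rho_l}{2\sigma_j}-\frac{\bar e\rho_j+\bar f\rho_l}{2\sigma_j^*}=-k\nu_j.\tag{24}$$

For rank zero, the terms in $1/\xi$ of (6) at infinity give the same relations with $k=0$.

**First case: $d_j=P$ for some $j$.** Then $\nu_j=0$, and (24) becomes $\kappa_j\sum\alpha_j=e_i\rho_j+f_i\rho_l$. By (10) and (22), each pole contributes $(X_l-X_j)(\alpha_j\theta_j-2f_im_l)$ to the difference of the two sides. Hence

$$(\kappa_1-\kappa_2)\,C_j=0,\qquad C_j=\sum\frac{m_l(f_i+\alpha_jf_r)}{(1+\alpha_j^2)(6+\theta_1+\theta_2)}.\tag{25}$$

If $C_j\neq0$, then $v=0$ by (5).

**Second case: $d_1,d_2<P$.** Now (24) is a linear system for $(\kappa_1,\kappa_2)$. Suppose that its determinant is nonzero. For rank zero it gives $\kappa_1=\kappa_2=0$, so $v=0$.

For rank one it determines $\kappa_j/k$, hence $\rho_j/k$, and by (23) also $y_j^\pm/k$. One of $M_j^\pm$ is zero, so $M_j^\pm/k^2$ are determined. The limit of (6) then determines $g_j/k^2$. Since $k^2$ is real, (5) fixes $v^2/k^2$ and $\gamma/k^2$ in terms of $(p,e,f)$ and the discrete data. These data are the set of families and the integers $d_j,\nu_j$, and they take finitely many values.

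**The divisors do not vanish identically.** We have divided successively by $1+\alpha_j^2$, $6+\theta_1+\theta_2$, $\sigma_j\sigma_j^*$, $C_j$, and the determinant of (24). For each of these, the product over all choices of families and of $d_j$ is a rational function of $(e_r,e_i,f_r,f_i)$. It is therefore enough to find one point where all are nonzero.

Choose $e$ such that $\alpha_+=-2/\alpha_-$ is transcendental, and let $\delta\ne0$ be real and small. Then $\theta_j=O(\delta)$, and no sum $\sum\alpha_j$ vanishes. By (13),

$$C_j=-\frac\delta6\sum\alpha_l+O(\delta^2)\neq0.$$

As $\delta\to0$, one has $e\rho_j\to-(\kappa_j/3)\sum(2-\alpha_j^2-3i\alpha_j)$. The matrix of (24) thus tends to a diagonal matrix with entries

$$\frac{(P-d_j)\left(P-3d_j+\sum\alpha_j^2\right)}{3|\sigma_j|^2},$$

which are nonzero for $d_j<P$, again by transcendence. This proves the second result.

**Theorem 2.** *For almost every $(q/p,\delta)\in\mathbb C\times\mathbb C$, and also for almost every $(q/p,\delta)\in\mathbb C\times\mathbb R$, the following holds whenever $p_i\ne0$. If* (1) *has a meromorphic wave, regular or not, then either $v=0$ or $\gamma/v^2$ belongs to a finite set which depends only on $(p,q,\delta)$.*

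The coefficients for which a meromorphic wave exists thus form a set of measure zero. In particular, there is no meromorphic solution of codimension zero.

## 11. Double holes with a nonzero group velocity

Holes are observed in hydrothermal waves [12], for which $v\ne0$. The only solution of [1] with a hole and $v\neq0$ is its Eq. (60). However, its constraints $\alpha_1\alpha_2=-2$ and $\alpha_1^2+2\delta=0$ give $m_1=0$ by (13), so that $A\equiv0$. By (21) and (13), a two-component solution (17) with a hole and $vp_i\neq0$ needs a nonreal coupling, unless $\delta=0$.

Let $p_i\neq0$. Take the family (11) with $m=-3\alpha/\operatorname{Im}(e+f)>0$, and impose the single constraint

$$f_i+\alpha f_r=0.\tag{26}$$

Then $\theta=2fm/(-1+i\alpha)$ is real, and we assume $\theta\neq-3$. For $X_1=-X_2=X$ one has $D_1=-D_2=-\theta X$. Relations (18)–(19) give $\kappa_1=-\kappa_2=-(6+2\theta)X$, hence $c=0$, and

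$$\begin{cases}A=\sqrt m\,(k\tanh kx+w)(\cosh kx)^{i\alpha}e^{i(\omega t+Kx)},\\ B=\sqrt m\,(k\tanh kx-w)(\cosh kx)^{i\alpha}e^{i(\omega t-Kx)},\end{cases}\tag{27}$$

$$X=-\frac{p_iv}{(6+2\theta)|p|^2},\qquad w=X\Big(1+i\,\frac{2+\theta}{\alpha}\Big),\qquad K=\alpha X-\operatorname{Im}w-\frac{p_rv}{2|p|^2}.$$

Relation (20) gives the same value for both components,

$$g_1=g_2=(-2+3i\alpha)k^2+(1+i\alpha)(-5-2\theta+i\alpha)X^2+(1-2i\alpha)w^2-(1-i\alpha)(2-i\alpha)|w|^2.$$

The two conditions on $\gamma$ in (5) therefore coincide. They take the form $\gamma=(3\alpha p_r-2p_i)k^2+\text{const}\cdot v^2$ and merely fix $k^2$, which must be positive. The solution has codimension one, and *the group velocity is free*.

For example, the system

$$\partial_tA_j+v_j\partial_xA_j=\gamma A_j+\partial_x^2A_j-\left[(1-5i)|A_j|^2+(1-i)|A_l|^2\right]A_j$$

has $\alpha=1$, $m=1/2$ and $\theta=-1$. For every $v^2<8\gamma$ it has the solution

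$$A_j=\frac{1}{\sqrt2}\Big(k\tanh kx+\frac{1+i}{4}v_j\Big)(\cosh kx)^{i}e^{i\omega t},\qquad k^2=\frac\gamma2-\frac{v^2}{16},\qquad\omega=3k^2+\frac{3v^2}{8}.$$

## 12. Bounded elliptic waves

The conclusion of Theorem 1 does not extend to all couplings. Let $f=\bar e$, which violates (H1), and let $v=c=0$.

For $0<\varepsilon<1$, set $z=\varepsilon^{-1}\operatorname{dn}^2kx$, where the Jacobi function has modulus $\sqrt{1-\varepsilon^2}$. A shift by half the real period of $z$ changes $z$ into $1/z$. With $\ell=\varepsilon k^2$ and $b=\varepsilon+1/\varepsilon$, one has $z'^2=-4\ell z(z^2-bz+1)$. For any complex $n$, therefore,

$$(z^{n/2})''=-\ell\left[n(n+1)z-n^2b+n(n-1)z^{-1}\right]z^{n/2}.\tag{28}$$

We look for two waves in antiphase,

$$A=a_0\,z^{(-1+i\alpha)/2}(z-z_0)e^{i\omega t},\qquad B=a_0\,z^{(1-i\alpha)/2}(z^{-1}-z_0)e^{i\omega t},\tag{29}$$

with $a_0,\alpha>0$. By the shift, it suffices to check the equation for $A$.

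Let $Q=(1-i\alpha)(2-i\alpha)$. Formula (28) with $n=\pm1+i\alpha$ shows that $A_{xx}=-\ell(\bar Qz+H+Q/z)A$, provided

$$H=2(1+2i\alpha)z_0-(1+i\alpha)^2b=2(1-2i\alpha)z_0^{-1}-(1-i\alpha)^2b.$$

With $R=\sqrt{1+4\alpha^2}$, these two conditions are satisfied for any $\rho>0$ by

$$z_0=\frac{i\rho(1-2i\alpha)}{R},\qquad b=\frac{R}{2\alpha}\Big(\rho+\frac1\rho\Big),\qquad H=(\alpha^2-1)b+iR\Big(\rho-\frac1\rho\Big).\tag{30}$$

Here $b>2$ automatically, so $b$ defines $\varepsilon\in(0,1)$ and the elliptic function is nondegenerate.

The squared moduli are

$$|A|^2=a_0^2\Big(z+\frac{\rho^2}{z}-\frac{4\alpha\rho}{R}\Big),\qquad|B|^2=a_0^2\Big(\frac1z+\rho^2z-\frac{4\alpha\rho}{R}\Big).$$

Equation (3) requires $e|A|^2+\bar e|B|^2+g=-\ell(\bar Qz+H+Q/z)$, where $g=g_1=g_2$. The conditions on the coefficients of $z$ and $1/z$ are conjugate to each other, and reduce to $a_0^2(e+\rho^2\bar e)=-\ell\bar Q$. This gives

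$$\alpha^2-3\,\frac{e_r}{e_i}\,\frac{\rho^2+1}{\rho^2-1}\,\alpha-2=0,\qquad a_0^2=\frac{3\ell\alpha}{e_i(\rho^2-1)}.\tag{31}$$

The constant term and (4) give

$$\omega+i\gamma=\ell\,p\Big[(1-\alpha^2)b+\frac{4(\alpha^2-2)}{b}-iR\Big(\rho-\frac1\rho\Big)\Big].\tag{32}$$

To construct the solution, choose any $\rho>0$ with $e_i(\rho^2-1)>0$, and take for $\alpha$ the positive root of (31). Then (30) gives $z_0$ and $\varepsilon$, while (32) gives $\omega$ and $\ell$. The only requirement left is $\ell>0$.

For instance, if $p=-i$, $e_r>0$ and $\gamma>0$, then $\alpha^2>2$ and $b>2$, so $\ell>0$ for every such $\rho$.

The wave (29) is bounded, periodic in $x$ and nowhere zero, and it depends on the arbitrary constant $\rho$. By [4], a single CGL3 equation has no bounded elliptic wave.

## 13. Conclusion

Within the meromorphic class, the question left open in [1] has the following answer.

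1. No two-component wave has codimension zero, whether $\delta$ is real or complex.
2. For nonresonant couplings satisfying (S), in particular for positive ones, the regular waves are the pairs of holes, fronts and pulses of Theorem 1. For $\delta>0$ and $\gamma p_i\ne0$, they carry at most one arbitrary constant instead of three.
3. Special complex couplings admit double holes with a free group velocity, and bounded elliptic waves with an arbitrary constant.

No modulus in (17) has a maximum on a nonzero background. The hole–maximum pairs seen numerically in [6] therefore cannot be meromorphic waves at a positive nonresonant coupling.

The classification remains incomplete at resonant couplings, and outside (S), where several families can have the same signs. Waves with movable branch points, and the stability of (27) and (29), have not been considered here.
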